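\documentclass[aps,pra,preprint]{revtex4-2}
\usepackage{amsmath}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\E}{\mathrm{E}}
\begin{document}

\title{Absolute ellipsometry at the quantum limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Entangled photon pairs permit ellipsometry without a calibrated
source, a calibrated detector, or a reference sample, but only with
shot-noise-limited precision. We determine the best precision that
quantum mechanics allows and present an absolute ellipsometer that
reaches it. A single inequality characterizes, per incident photon,
all the Fisher information matrices that can be obtained for the
Jones matrix of a lossy sample, whatever use is made of entanglement,
feedback, or multiple passes. It yields the exact tradeoff between
the errors in $\psi$ and $\Delta$. The optimal instrument employs
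polarization-entangled twin beams of finite parametric gain and a
compensator in the idler beam. Its accuracy depends on no knowledge
of the source polarization, the detector response, or the axes of
the sample.
\end{abstract}

\maketitle

\section{INTRODUCTION}

How much can be learned about a surface from a limited amount of
light, if neither the source nor the detector has been calibrated?
Two matters are involved. The \textit{accuracy} of the answer is set
by what must be assumed about the apparatus, and its
\textit{precision} by the quantum fluctuations of the light. One
might expect that assuming less would cost photons.

Ellipsometry \cite{Azzam} is a natural setting for this question.
Abouraddy \textit{et al.} \cite{Abouraddy} showed that coincidence
measurements on photon pairs from spontaneous parametric
downconversion (SPDC) give the ellipsometric parameters $\psi$ and
$\Delta$ absolutely, and experiments followed \cite{Toussaint}. Their
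scheme assumes a known polarization state and known analyzers,
senses $\Delta$ through $\cos\Delta$, and is limited by shot noise.
Quantum limits have since been studied for ellipsometry
\cite{Rudnicki}, for losses \cite{Nair}, for a single parameter of a
lossy system \cite{Escher,Birchall,Nadarloo,EP}, and for phase and
loss together \cite{Crowley,Albarelli,Bezerra,Niu}. To our knowledge,
none of this work determines the best joint precision for $\psi$ and
$\Delta$ over all states and measurements.

In this paper we find that precision, and show that an absolute
measurement attains it as the number of photons grows. Section II
presents the limit, which applies to the entire Jones matrix, and
compares it with earlier bounds. Section III describes two
instruments. The first uses laser light and serves to explain how
calibration is avoided. The second adds entangled twin beams and
reaches the limit in a single pass, with finite gain, even when the
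idler beam is lossy. The supporting proofs are in the Appendix.

\section{IDEAL ELLIPSOMETRY}

A nondepolarizing sample with Jones matrix $T$ transforms the column
$\hat a$ of annihilation operators of the two incident polarization
modes into
\begin{equation}\label{sample}
\hat b=T\hat a+\Lambda^{1/2}\hat v,\qquad \Lambda=I-TT^\dagger ,
\end{equation}
where the modes $\hat v$ are in the vacuum state. We assume that
every polarization suffers some loss, so that the operator norm obeys
$\|T\|<1$. In ordinary ellipsometry $T=\diag(r_1,r_2)$ in the basis of
the eigenpolarizations. Both coefficients are nonzero and unknown,
and one seeks
\begin{equation}
z=\ln(r_1/r_2)=x+i\Delta,\qquad x=\ln\tan\psi .
\end{equation}

We regard an ellipsometer as ideal if it is restricted only by the
light that it sends to the sample. It is perfectly calibrated. It may
illuminate the sample any finite number of times, with states
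entangled with each other and with ancillary systems. It may perform
any $T$-independent operation between illuminations, and it ends with
any measurement. We define the coherency matrix
$\Gamma_{kl}=\sum\langle\hat a_l^\dagger\hat a_k\rangle$, summed over
the illuminations, and the \textit{dose} $N=\Tr\Gamma$, assumed
finite. A photon that returns to the sample is counted again.

Let $T$ be changed to $T+tX$, where $X$ is any complex matrix, and let
$\ell_X$ be the derivative of the log-likelihood of the outcome at
$t=0$. The real quadratic form $F(X)=\E[\ell_X^2]$ is the Fisher
information matrix for the eight real parameters of $T$. We show in
the Appendix that every ellipsometer satisfies
\begin{equation}\label{main}
F(X)+F(iX)\le 4\Tr\left(X^\dagger\Lambda^{-1}X\,\Gamma\right)
\qquad\text{for all }X .
\end{equation}
There is no further restriction. Suppose that a nonnegative form $F_1$
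satisfies Eq.~(\ref{main}) for some $\Gamma\ge0$ of unit trace. Then,
for any $\epsilon>0$ and all large $N$, the instrument of
Sec.~III\,B can be set to give $F\ge(1-\epsilon)NF_1$ with dose $N$.
This too is proved in the Appendix.

To apply Eq.~(\ref{main}) to $\psi$ and $\Delta$, we define
\begin{equation}
\kappa_j=\frac{\sqrt{1-|r_j|^2}}{|r_j|},\qquad
\kappa=\kappa_1+\kappa_2 ,
\end{equation}
and consider the family of samples
\begin{equation}\label{family}
T(u)=\diag\left(r_1e^{\kappa_1u/\kappa},\,
r_2e^{-\kappa_2u/\kappa}\right),
\end{equation}
along which $z$ changes by the complex number $u$. The derivative $X$
at $u=0$ obeys $X^\dagger\Lambda^{-1}X=I/\kappa^2$, so that
$F_{xx}+F_{\Delta\Delta}\le4N/\kappa^2$. By the Cram\'er--Rao
inequality, the covariance matrix $C$ of locally unbiased estimates of
$(x,\Delta)$ satisfies $\Tr C^{-1}\le4N/\kappa^2$. In particular, the
mean-square errors obey
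\begin{equation}\label{tradeoff}
\frac1{\sigma_x^2}+\frac1{\sigma_\Delta^2}\le\frac{4N}{\kappa^2},
\qquad
\sigma_x^2+\sigma_\Delta^2\ge\frac{\kappa^2}{N}.
\end{equation}
Biased estimates do no better for large $N$, once their errors are
averaged over a small neighborhood of the sample (see the Appendix).

Generalized ellipsometry seeks several analytic functions $f_k(T)$,
such as the ratios of the elements of $T$. Write their differentials
as $\Tr(G_k^\dagger X)$. For a locally unbiased estimate with error
$\delta f_k$ we have
$\E[\delta f_k(\ell_X-i\ell_{iX})]=2\Tr(G_k^\dagger X)$. The Schwarz
inequality and Eq.~(\ref{main}), with $X=\Lambda G_k\Gamma^{-1}$, give
$\E|\delta f_k|^2\ge\Tr(G_k^\dagger\Lambda G_k\Gamma^{-1})$; a singular
$\Gamma$ is treated as the limit of $\Gamma+\epsilon I$. A second use
of the Schwarz inequality yields
\begin{equation}\label{general}
\sum_k\E|\delta f_k|^2\ge\Tr(M\Gamma^{-1})
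\ge\frac{(\Tr M^{1/2})^2}{N},
\qquad M=\sum_kG_k^\dagger\Lambda G_k ,
\end{equation}
with equality in the last step when $\Gamma\propto M^{1/2}$. For the
single function $z$ we have $G^\dagger=\diag(1/r_1,-1/r_2)$ and
$M=\diag(\kappa_1^2,\kappa_2^2)$.

Three earlier approaches should be compared with these results.
Rudnicki \textit{et al.} \cite{Rudnicki} obtained Heisenberg scaling
for ellipsometry by attributing all fluctuations to the incident
field. The drawback of that model is that it omits the vacuum term in
Eq.~(\ref{sample}). When this term is retained, the mean-square error
cannot fall faster than $1/N$.

A second approach treats one real parameter at a time. The closest
result is that of Nadarloo and Gholami Ahangaran \cite{Nadarloo}, who
extended Ref.~\cite{Birchall} to obtain
$F(X)\le4N\|\Lambda^{-1/2}X\|^2$ and showed that bright squeezed light
approaches this value; see also Ref.~\cite{EP}. The matrix
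$\Lambda^{-1}$ is thus already known to govern single parameters.
Applied to $x$ and $\Delta$ separately, their bound allows a total
error of $\kappa^2/2N$. Equation~(\ref{main}) contains the additional
term $F(iX)$ and shows that the true minimum is twice as large.

A third approach addresses phase and loss jointly
\cite{Crowley,Albarelli}. Bezerra \textit{et al.} \cite{Bezerra} gave
evidence, from numerical optimization and from Gaussian states, that
the two measurements remain incompatible at large $N$. The optimum for
a given $N$-photon probe is also known \cite{Niu}, and adaptive
strategies for finite-dimensional channels have been cast as conic
programs \cite{Hayashi}. Our derivation holds for matrices of any size,
and for the scalar $T=\sqrt\eta\,e^{i\phi}$ it settles the matter for
all probes and strategies:
$F_{\phi\phi}+4\eta^2F_{\eta\eta}\le4\eta N/(1-\eta)$.

\section{TWIN-BEAM ELLIPSOMETRY}

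Consider a polarization-entangled type-II SPDC source that emits, on
average, $\mu$ photons per mode. We number each idler mode after its
signal partner. A laser pulse, added through a weakly reflecting
mirror, displaces the signal by a Jones vector $\alpha$. The signal
and idler are then
\begin{equation}\label{source}
\hat a=\alpha+\sqrt{\mu+1}\,\hat a_0+\sqrt\mu\,\hat h^*,\qquad
\hat c=\sqrt{\mu+1}\,\hat h+\sqrt\mu\,\hat a_0^* .
\end{equation}
Here $\hat a_0$ and $\hat h$ are the input modes of the crystal, and an
asterisk denotes the element-by-element adjoint. For $\alpha=0$ and
$\mu\ll1$, the two-photon component is the state
$|HV\rangle+|VH\rangle$ used in Ref.~\cite{Abouraddy}.

The signal is reflected from the sample. The idler passes through a
\textit{compensator}, made of wave plates and a partial polarizer,
whose Jones matrix we write as $K^*$, with $\|K\|\le1$. Its output
$\hat c'$ obeys
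$\hat c'^*=K\hat c^*+(I-KK^\dagger)^{1/2}\hat w^*$, where $\hat w$
enters the unused port. The two beams meet at a balanced beam
splitter. For each polarization, homodyne detectors record one
quadrature of the difference output and the conjugate quadrature of
the sum \cite{BK}. They thereby measure
\begin{equation}
\hat y=\hat b-\hat c'^* ,
\end{equation}
whose components commute with each other and with their adjoints.

\subsection{UNENTANGLED ELLIPSOMETER}

We begin with the pump switched off, so that the receiver performs
heterodyne detection of laser light. Two pulses are sent, whose Jones
vectors form the columns of an invertible matrix $A$. The two readings
form the columns of
\begin{equation}\label{readings}
Y=D\,(TA+\Xi).
\end{equation}
The invertible matrix $D$ includes the receiving optics, the
polarization-dependent efficiencies, and the gains and phases of the
detectors. The matrix $\Xi$ is zero-mean noise that does not depend on
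$A$. Neither $A$ nor $D$ is assumed to be known. An imbalance between
the two quadratures would add a term in $(TA)^*$. This term drops out
if each pulse is repeated with $\alpha$ replaced by $i\alpha$ and the
readings $y,y'$ are combined as $(y-iy')/2$.

The source is now aimed directly at the receiver. We assume that this
leaves $A$ and $D$ unchanged apart from an unknown scalar $g$, which
accounts for changes in power and path length. The mean reading is
$Y_0=gDA$. This blank run involves no reference sample and adds
nothing to the dose, so its noise can be made negligible. It follows
that
\begin{equation}\label{similar}
Y_0^{-1}Y=g^{-1}A^{-1}\left(T+\Xi A^{-1}\right)A .
\end{equation}
We take the ratio of the eigenvalues of this matrix as the estimate of
$r_1/r_2$. It equals the ratio of the eigenvalues of $T+\Xi A^{-1}$,
\textit{whatever the values of $A$, $D$, and $g$}, and it converges to
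$r_1/r_2$ as the pulses are made brighter. The use of eigenvalues is
borrowed from the calibration of Mueller polarimeters \cite{Compain}.
It requires one bit of prior knowledge, namely which eigenvalue is
$r_1$. We also assume that $r_1\ne r_2$, so that the eigenvalues are
smooth functions of the matrix.

Let the columns of $\Xi$ be independent and circularly Gaussian, with
covariance $\Sigma$. The first-order error in an analytic function $f$
is $\delta f=\Tr(G^\dagger\Xi A^{-1})$, so that
\begin{equation}\label{error}
\E|\delta f|^2=\Tr\left[G^\dagger\Sigma\,G\,(AA^\dagger)^{-1}\right].
\end{equation}
Ideal heterodyne detection has $\Sigma=I$, and the best choice of $A$
then gives
\begin{equation}\label{shot}
\sigma_x^2+\sigma_\Delta^2
=\frac1N\left(\frac1{|r_1|}+\frac1{|r_2|}\right)^2 .
\end{equation}
This is the shot-noise limit for laser pulses that pass the sample
once. Indeed, such pulses produce the same output when $(T,\alpha)$ is
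replaced by $(\epsilon T,\alpha/\epsilon)$, and letting
$\epsilon\to0$ turns $\Lambda$ into $I$ in Eqs.~(\ref{main}) and
(\ref{general}).

The unentangled ellipsometer is therefore absolute. Its drawback is
that it adds noise of its own: $\Sigma=I$, whereas Eq.~(\ref{general})
calls for $\Sigma=\Lambda$.

\subsection{ENTANGLED TWIN-BEAM ELLIPSOMETER}

We now switch on the pump and define $\tau=\sqrt{\mu/(\mu+1)}$.
Equations (\ref{sample}) and (\ref{source}) give
\begin{align}\label{y}
\hat y={}&T\alpha+\sqrt{\mu+1}\,(T-\tau K)\,\hat a_0
+\Lambda^{1/2}\hat v\nonumber\\
&+\sqrt{\mu+1}\,(\tau T-K)\,\hat h^*
-(I-KK^\dagger)^{1/2}\hat w^* .
\end{align}
The mean is still $T\alpha$, for any gain and any compensator, so that
Eqs.~(\ref{readings}) and (\ref{similar}) continue to hold. With all
inputs in the vacuum state the noise is circularly Gaussian. Only the
annihilation operators in Eq.~(\ref{y}) contribute to
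$\langle\delta\hat y_k\,\delta\hat y_l^\dagger\rangle$, and hence
\begin{equation}\label{null}
\Sigma=\Lambda+(\mu+1)(T-\tau K)(T-\tau K)^\dagger .
\end{equation}

The excess noise has an exact null at $K=T/\tau$, where the compensator
imitates the sample. There $\Sigma=\Lambda$, and Eq.~(\ref{error})
coincides with the middle member of Eq.~(\ref{general}). The twin beams
add only $4\mu$ photons to the two pulses. Choosing
$AA^\dagger\propto\diag(\kappa_1,\kappa_2)$, we obtain, to first order
in the noise,
\begin{equation}\label{attained}
\sigma_x^2+\sigma_\Delta^2=\frac{\kappa^2}{N-4\mu}.
\end{equation}
The entangled ellipsometer thus reaches the limit in
Eq.~(\ref{tradeoff}) with an overhead that does not grow with $N$. The
choice $AA^\dagger\propto M^{1/2}$ likewise reaches
Eq.~(\ref{general}), or approaches it if $M$ is singular. The null
depends on the unknown sample, but a vanishing fraction of the dose
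suffices to locate it (see the Appendix).

Twin beams have long been used to measure conjugate quadratures
together \cite{Genoni,Bradshaw}, and the cancellation in
Eq.~(\ref{null}) is akin to the one in gain-tuned teleportation
\cite{Ralph}. Its consequence here is that a \textit{finite} gain is
enough. The null is accessible whenever $\|T\|\le\tau$. Moreover, an
idler transmittance $\eta_i<1$ may be regarded as part of the
compensator, and it then carries no penalty provided that
\begin{equation}
\|T\|^2\le\eta_i\,\frac{\mu}{\mu+1}.
\end{equation}
In contrast, homodyne detection of squeezed light \cite{Nadarloo}
attains even the single-parameter limit only as the squeezing grows
without bound. As an example, take $\eta_i=1$ and
$|r_1|^2=|r_2|^2=1/2$. Then $\mu=1$ suffices, and the error is half of
that in Eq.~(\ref{shot}). For reflectances of $0.8$ and $0.9$, a gain
of $\mu=9$ reduces it by a factor of $6.8$.

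Precision may also be transferred between $\psi$ and $\Delta$. At the
null, Eq.~(\ref{y}) becomes
\begin{equation}\label{m}
\hat y=T\alpha+\Lambda^{1/2}(\hat v-\hat m^*),\qquad
\hat m^*=\Lambda^{-1/2}\left[\frac{K\hat h^*}{\sqrt{\mu+1}}
+(I-KK^\dagger)^{1/2}\hat w^*\right].
\end{equation}
Since $KK^\dagger/(\mu+1)+I-KK^\dagger=\Lambda$, the operators $\hat m$
are orthonormal modes. They are passive combinations of two input
ports of the apparatus, and so may be prepared in any state. By
Eq.~(\ref{error}), the error in $z$ is
$(\kappa/\sqrt{N'})(\hat v_\bullet-\hat m_\bullet^\dagger)$, where
$N'=\Tr AA^\dagger$, and $\hat v_\bullet$ and $\hat m_\bullet$ are
normalized superpositions of the modes of the two pulses. Placing
$\hat m_\bullet$ in a squeezed vacuum of parameter $s$ gives
\begin{equation}\label{squeezed}
\sigma_x^2=\frac{\kappa^2}{4N'}\left(1+e^{-2s}\right),\qquad
\sigma_\Delta^2=\frac{\kappa^2}{4N'}\left(1+e^{2s}\right),
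\end{equation}
with $N-N'\le\mu(4+\sinh^2s)$. As $s$ runs over the real line, these
errors trace out the whole boundary of the tradeoff in
Eq.~(\ref{tradeoff}). Rotating the squeezing axis produces every
covariance matrix with $\Tr C^{-1}=4N'/\kappa^2$.

Background light is easily included. Suppose that Gaussian noise of
$n_b$ photons per mode, independent of $T$, is added to $\hat b$. This
is equivalent to a sample $T/\sqrt{1+n_b}$ followed by an ideal
amplifier of gain $1+n_b$, a decomposition also used in
Ref.~\cite{NairGu}. The amplifier may be counted as part of the
instrument, so that Eq.~(\ref{main}) holds with $\Lambda$ replaced by
$\Lambda+n_bI$. The same replacement occurs in Eq.~(\ref{null}). The
limit on the total error is therefore still attained, with
$\kappa_j^2=(1+n_b-|r_j|^2)/|r_j|^2$.

\section{CONCLUSION}

We have determined the precision available for the Jones matrix of a
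lossy sample, per incident photon, over all states, measurements, and
adaptive strategies. For $\psi$ and $\Delta$ it is given by
Eq.~(\ref{tradeoff}), and it is reached by a single-pass twin-beam
instrument of finite gain. The bound was derived for a perfectly
calibrated apparatus, whereas the estimate that attains it uses no
calibration constants. To leading order in the dose, an absolute
measurement costs nothing.

The accuracy and the precision rest on different assumptions. Accuracy
requires a linear receiver, a blank run, and stability between runs. A
wrong gain or a misadjusted compensator increases the noise but leaves
no systematic error at large dose. The ultimate precision further
requires efficient detectors and a correctly adjusted apparatus.

Unlike the coincidence ellipsometer of Ref.~\cite{Abouraddy}, ours needs
phase-stable local oscillators. Its advantage over Eq.~(\ref{shot}) is
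at most $1/(1-\|T\|^2)$, and so is large only for highly reflecting
samples. Depolarizing samples lie outside the present analysis, which
is entirely theoretical.

\section*{APPENDIX}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

We first derive Eq.~(\ref{main}). As in Refs.~\cite{Fujiwara,Escher},
we purify the sample and exploit the freedom in describing the lost
light; the choice made below is that of Refs.~\cite{Nadarloo,EP}. The
further point needed here is that the derivative of the purified state
is \textit{complex}-linear in $X$, for every adaptive strategy.

Let $L=(I-T^\dagger T)^{1/2}$ and $B_X=L-L^{-1}T^\dagger X$. Then
$B_X^\dagger B_X=I-(T+X)^\dagger(T+X)+O(\|X\|^2)$, and therefore, for
small $X$,
\begin{equation}
L_X=B_X(B_X^\dagger B_X)^{-1/2}
\left[I-(T+X)^\dagger(T+X)\right]^{1/2}=B_X+O(\|X\|^2).
\end{equation}
The matrix
\begin{equation}
V_X=\begin{pmatrix}T+X\\L_X\end{pmatrix}=V_0+W_X+O(\|X\|^2),\qquad
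W_X=\begin{pmatrix}X\\-L^{-1}T^\dagger X\end{pmatrix},
\end{equation}
is an isometry from the incident modes to the reflected and lost modes.
The matrix $W_X$ is complex-linear in $X$. Using
$I+TL^{-2}T^\dagger=\Lambda^{-1}$, we find
\begin{equation}\label{A3}
V_0^\dagger W_X=0,\qquad W_X^\dagger W_X=X^\dagger\Lambda^{-1}X .
\end{equation}

Let $\hat U_X$ act as $V_X^{\otimes n}$ on $n$-photon states.
Discarding the lost modes gives Eq.~(\ref{sample}) for the sample
$T+X$. The derivative $\hat W_X$ of $\hat U_X$ is a sum of $n$ terms,
each with one factor $V_0$ replaced by $W_X$. By Eq.~(\ref{A3}) all
cross terms vanish, so that
\begin{equation}\label{A4}
\hat U_0^\dagger\hat W_X=0,\qquad
\hat W_X^\dagger\hat W_X
=\sum_{k,l}(X^\dagger\Lambda^{-1}X)_{lk}\,\hat a_l^\dagger\hat a_k .
\end{equation}
Since $V_0^\dagger V_X$ is a contraction equal to $I+O(\|X\|^2)$,
\begin{equation}
\|V_X^{\otimes n}-V_0^{\otimes n}\|^2
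\le2\|I-(V_0^\dagger V_X)^{\otimes n}\|
\le\text{const}\times n\|X\|^2 .
\end{equation}
Dominated convergence in the sum over $n$ now shows that
$\hat U_X\to\hat U_0$ strongly. It also shows that
$(\hat U_X-\hat U_0-\hat W_X)|\varphi\rangle=o(\|X\|)$ for every state
$|\varphi\rangle$, ancillas included, of finite mean incident photon
number.

After all of its operations have been purified, an instrument with
$\nu$ illuminations produces the state
$|\Psi_X\rangle=\hat O_\nu\hat U_X\cdots\hat O_1\hat U_X
|\varphi_1\rangle$. The isometries $\hat O_k$ do not depend on $X$, and
each illumination has its own loss modes. Let $|\varphi_k\rangle$ be
the state just before the $k$th illumination when $X=0$. Telescoping
the product gives
$|\Psi_X\rangle=|\Psi_0\rangle+|\Psi'_X\rangle+o(\|X\|)$, with
\begin{equation}
|\Psi'_X\rangle=\sum_{k=1}^\nu
\hat O_\nu\hat U_0\cdots\hat O_{k+1}\hat U_0\,\hat O_k\hat W_X
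|\varphi_k\rangle .
\end{equation}
The $k$th term is orthogonal to the range of
$\hat O_\nu\hat U_0\cdots\hat O_k\hat U_0$, by Eq.~(\ref{A4}). That
range contains all the earlier terms. The terms are thus mutually
orthogonal, and
\begin{equation}\label{A7}
|\Psi'_{iX}\rangle=i|\Psi'_X\rangle,\qquad
\langle\Psi'_X|\Psi'_X\rangle=\Tr(X^\dagger\Lambda^{-1}X\,\Gamma).
\end{equation}

The final measurement may be taken to be projective on an enlarged
space, with outcome operator $\hat o$. Project $|\Psi'_X\rangle$ onto
the closed subspace of vectors $f(\hat o)|\Psi_0\rangle$, and write the
result as $\chi_X(\hat o)|\Psi_0\rangle$. The function $\chi_X$ is
complex-linear in $X$, and
$\E|\chi_X|^2\le\langle\Psi'_X|\Psi'_X\rangle$. For any bounded real
$f$, the derivative of $\E[f]$ along $X$ is
$2\operatorname{Re}\langle\Psi_0|f(\hat o)|\Psi'_X\rangle
=\E[2f\operatorname{Re}\chi_X]$. Hence
$\ell_X=2\operatorname{Re}\chi_X$ and
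$\ell_{iX}=-2\operatorname{Im}\chi_X$, so that
$F(X)+F(iX)=4\E|\chi_X|^2$. With Eq.~(\ref{A7}) this proves
Eq.~(\ref{main}). This last step parallels the pure-state tradeoff of
Gill and Massar \cite{GillMassar} and the complex Cram\'er--Rao
inequality of Yuen and Lax \cite{YuenLax}.

We next allow arbitrary estimates, using the van Trees argument
\cite{GillLevit}. In Eq.~(\ref{family}) let $u=u_1+iu_2$, where $u_1$
and $u_2$ are independent with density
$q(u_j)=\delta^{-1}\cos^2(\pi u_j/2\delta)$ on $[-\delta,\delta]$.
Suppose that the dose is at most $N$ throughout this square.
Equation~(\ref{main}), applied at each point, gives
$F_{xx}+F_{\Delta\Delta}\le4N[1+O(\delta)]/\kappa^2$. An estimate
$\tilde u_j$ may be clipped to $[-\delta,\delta]$ without increasing
its error. Its mean then has the bounded derivative
$\E[(\tilde u_j-u_j)\ell_j]$, where $\ell_j$ is the score for $u_j$.
Integration by parts gives
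\begin{equation}
\overline{\E\left[(\tilde u_j-u_j)
\left(\ell_j+q'(u_j)/q(u_j)\right)\right]}=1,
\end{equation}
where the bar denotes the average over $u$. We apply the Schwarz
inequality, using $\E[\ell_j]=0$ and $\int q'^2/q=\pi^2/\delta^2$, and
add the results for $j=1,2$:
\begin{equation}
1\big/\overline{\sigma_x^2}+1\big/\overline{\sigma_\Delta^2}
\le\frac{4N}{\kappa^2}[1+O(\delta)]+\frac{2\pi^2}{\delta^2}.
\end{equation}
With $\delta=N^{-1/4}$, this reproduces Eq.~(\ref{tradeoff}) to leading
order for every estimate.

We now show that Eq.~(\ref{main}) is the only restriction. Let $F_1$
satisfy it with a matrix $\Gamma_1$ of unit trace. Replacing $F_1$ by
$(1-\epsilon)F_1$ and $\Gamma_1$ by
$(1-\epsilon)\Gamma_1+\epsilon I/2$, we may take $\Gamma_1$ to be
invertible. Operate at the null with $A=(N'\Gamma_1)^{1/2}$, and regard
$\xi=\Lambda^{-1/2}X\Gamma_1^{1/2}$ as a vector with four complex
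components. By Eq.~(\ref{m}), the change $X$ shifts the mean of the
data $\Lambda^{-1/2}Y$ by $\sqrt{N'}\xi$, and the noise is
$\hat v-\hat m^*$. Write
\begin{equation}
F_1(\xi)=H(\xi)+\operatorname{Re}(\xi^{\mathsf T}Z\xi),\qquad
H(\xi)=\tfrac12[F_1(\xi)+F_1(i\xi)]\le2\|\xi\|^2 ,
\end{equation}
with $Z$ complex symmetric. Since $F_1(e^{i\theta}\xi)\ge0$ for all
$\theta$, we have $|\xi^{\mathsf T}Z\xi|\le2\|\xi\|^2$. A complex
symmetric matrix can be brought to nonnegative diagonal form by a
unitary congruence (the Autonne--Takagi factorization \cite{Horn}).
After a unitary change of modes, therefore,
\begin{equation}
F_1\le\sum_{k=1}^4\left[(2+\lambda_k)(\operatorname{Re}\xi_k)^2
+(2-\lambda_k)(\operatorname{Im}\xi_k)^2\right],\qquad
0\le\lambda_k\le2 .
\end{equation}
Squeeze the corresponding modes $\hat m_k$ by amounts $s_k$ such that
$2\tanh s_k=(1-\epsilon)\lambda_k$. The real and imaginary parts of the
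noise then have inverse variances
$4/(1+e^{\mp2s_k})=2\pm(1-\epsilon)\lambda_k$. The Fisher information
of Gaussian data is at least that carried by the mean, so that
$F\ge(1-\epsilon)N'F_1$. Since $N-N'$ is bounded and $\epsilon$ is
arbitrary, the claim follows.

Finally, we remove the need to know the null in advance. Let the
apparatus be ideal, with $\|T\|<\tau$. Spend $\sqrt N$ photons in the
arrangement of Sec.~III\,A, with $A\propto I$, to obtain an estimate
$T_0$. Its error is Gaussian and of order $N^{-1/4}$. Thus
$\|T_0-T\|\le N^{-1/8}$, except with a probability that falls faster
than any power of $N$. Spend the remaining dose with $K=T_0/\tau$, and
with $A\propto M^{1/4}$ and the squeezed mode $\hat m_\bullet$ both
evaluated at $T_0$. If these settings are not admissible, use any fixed
ones.

The settings are continuous in $T_0$ near $T$. By Eq.~(\ref{y}), the
noise $\Xi$ is a zero-mean Gaussian variable whose covariance is
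continuous in the settings. Conditioned on any $T_0$ within $N^{-1/8}$
of $T$, the matrix $\sqrt N\,\Xi A^{-1}$ is therefore Gaussian, and its
covariance tends uniformly to the value at the null. Clip the estimate
of $x$ to a fixed interval that contains the true value in its
interior, and take errors in $\Delta$ modulo $2\pi$. When
$\|\Xi A^{-1}\|\le N^{-1/4}$, the second-order remainder in the
estimate of $z$ is $O(\|\Xi A^{-1}\|^2)$, and it contributes $o(1/N)$
to the mean-square errors. The exceptional events also contribute
$o(1/N)$, because the errors are bounded. Since $N'/N\to1$,
Eqs.~(\ref{attained}) and (\ref{squeezed}) give the actual mean-square
errors for an unknown sample, up to a factor $1+o(1)$.

\end{document}
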